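\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Os}{\mathbb{O}}
\newcommand{\Xs}{\mathbb{X}}
\newcommand{\Gen}{\mathfrak{S}}
\newcommand{\NE}{\mathcal{I}}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\HFKm}{\mathrm{HFK}^-}
\newcommand{\CFKm}{\mathrm{CFK}^-}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title[A short proof of the skein exact sequence]
{A short proof of the skein exact sequence for knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ozsv\'ath and Szab\'o's bigraded skein exact
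sequence, over $\Z$, for both $\HFKa$ and $\HFKm$. It comes from a short
exact sequence of chain complexes whose maps are defined one grid generator
at a time, and are checked by multiplying $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, introduced by Ozsv\'ath and Szab\'o~\cite{Knots} and by
Rasmussen~\cite{Rasmussen}, refines the Alexander polynomial to a bigraded
Abelian group $\HFKa$. A second version, $\HFKm$, is the homology of a
complex $\CFKm$ over a polynomial ring. Both extend to oriented
links~\cite{Links}, and both can be computed by counting rectangles in a
grid diagram~\cite{MOS}, \cite{MOST}.

Three oriented links $\K_+$, $\K_-$, $\K_0$ form a \emph{skein triple} if
they have projections which agree outside a disk, and which inside it show a
positive crossing, a negative crossing, and the oriented resolution. The
relation among their Alexander polynomials was lifted to an exact triangle
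in~\cite{Knots}. In~\cite{Skein}, Ozsv\'ath and Szab\'o constructed a
bigraded triangle, and extended it to $\HFKm$. Our purpose is to give a
simpler proof of their theorem. We write $\Z_{(m,s)}$ for a copy of $\Z$ in
Maslov grading $m$ and Alexander grading $s$.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:Skein}
Let $\K_+$, $\K_-$, $\K_0$ be a skein triple. If the two strands at the
crossing lie on one component of $\K_+$, let $U_a$ and $U_b$ be the
variables of the two components of $\K_0$ into which it splits. Then there
are long exact sequences
{\small
\begin{gather*}
\to\HFKa_m(\K_+,s)\to\HFKa_m(\K_-,s)\to\HFKa_{m-1}(\K_0,s)
 \to\HFKa_{m-1}(\K_+,s)\to\\
\to\HFKm_m(\K_+,s)\to\HFKm_m(\K_-,s)\to
 H_{m-1}\Big(\tfrac{\CFKm(\K_0)}{U_a-U_b},s\Big)\to\HFKm_{m-1}(\K_+,s)\to
\end{gather*}}%
If the strands lie on different components, there are long exact sequences
{\small
\begin{gather*}
\to\HFKa_m(\K_+,s)\to\HFKa_m(\K_-,s)\to
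 \big(\HFKa(\K_0)\otimes V\big)_{m-1,s}\to\HFKa_{m-1}(\K_+,s)\to\\
\to\HFKm_m(\K_+,s)\to\HFKm_m(\K_-,s)\to
 \big(\HFKm(\K_0)\otimes W\big)_{m-1,s}\to\HFKm_{m-1}(\K_+,s)\to
\end{gather*}}%
in which
$$V=\Z_{(0,1)}\oplus\Z^2_{(-1,0)}\oplus\Z_{(-2,-1)}
\qquad\text{and}\qquad W=\Z_{(0,1)}\oplus\Z_{(-1,0)}.$$
\end{theorem}

Coefficients are in $\Z$, and the gradings are normalized as in~\cite{MOST}.
The bigradings of $V$ and $W$ are misprinted in~\cite{Skein}, where each has
a summand in Maslov grading one. That is ruled out by the triple consisting
of the positive Hopf link, the two-component unlink and the unknot, since
the groups of the first two vanish in positive Maslov gradings. Our $V$
agrees with the one in~\cite[Chapter~9]{Book}.

Two proofs appear in~\cite{Skein}, one with holomorphic disks and one with
grid diagrams. The second is developed in~\cite[Chapter~9]{Book} and adapted
to other theories in~\cite{PW}, \cite{Thakar}, \cite{Xiao}. In these
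arguments one cuts the complexes into pieces, assembles a map from the
complex of $\K_+$ to that of $\K_-$, and then identifies its mapping cone.
This takes several counts of juxtaposed polygons, and a chain homotopy. For
$\HFKa$ with coefficients mod two, Zibrowius~\cite[Theorem~6.4]{Zibrowius}
obtains a skein triangle from a short local computation, which rests on his
tangle invariant and its gluing theorem. Eftekhary~\cite{Eftekhary}
constructs further triangles of this kind by counting holomorphic polygons.

We argue in the opposite direction, starting from the third term. The link
$\K_0$ has two grid diagrams related by a commutation move. Let $\Psi$ be
the usual homotopy equivalence between their complexes, and let $E$ be the
mapping cone of $(U_a-U_b)\Psi$. We observe that \emph{$E$ contains the
complex of $\K_-$ as a subcomplex, with quotient the complex of $\K_+$}. The
inclusion multiplies each generator by one of three vectors, and the
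projection takes a determinant with the same vector. Both commute with the
differential one rectangle at a time. So we never juxtapose two polygons,
construct a homotopy, or use a property of the sign assignment. Apart from
the standard facts about grid complexes recalled in Section~\ref{sec:Floer},
all of which the grid proof in~\cite{Skein} also uses, the argument comes
down to Table~\ref{tab}. In Section~\ref{sec:Proof} we state the chain-level
theorem, deduce Theorem~\ref{thm:Skein} from it, and then prove it.

\subsection{Acknowledgements}
The chain-level statement, its reduction to Theorem~\ref{thm:Skein}, and the
use of two diagrams for $\K_0$ on a common torus come from~\cite{Skein}; see
also~\cite[Chapter~9]{Book}. Sorting generators by four arcs, and recording
how a domain passes the four markings between them, is in the spirit of
bordered Floer homology and particularly of~\cite{Zibrowius}, though no
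result of those theories is used. The contribution here is the short exact
sequence of Lemma~\ref{lem:Exact} and its verification.

\section{Floer homology of links}\label{sec:Floer}

We work with the grid complex over $\Z$ of~\cite{MOST}. Its relation to the
holomorphic theory is established in~\cite{MOS}; for signs,
see~\cite{Sarkar}.

\subsection{Grid diagrams}
A grid diagram $G$ is an $n\times n$ array of squares with sets of markings
$\Os$ and $\Xs$, one of each kind in every row and every column. It
represents the link obtained by joining $O$ to $X$ in each row and $X$ to
$O$ in each column, with vertical segments passing over horizontal ones.
Identifying opposite sides gives a torus with $n$ horizontal and $n$
vertical circles. The set $\Gen$ of \emph{generators} consists of the
$n$-tuples of lattice points with one point on each circle. An \emph{empty
rectangle} $r\colon\x\to\y$ is an embedded rectangle whose southwest and
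northeast corners lie in $\x$ and whose other corners lie in $\y$, such that
the remaining points of $\x$ and $\y$ coincide and avoid its interior. Fix a
sign assignment $\epsilon(r)=\pm1$ as in~\cite[Section~4]{MOST}. None of
$\Gen$, the empty rectangles, or $\epsilon$ depends on the markings.

Let $\Lambda$ be the polynomial ring over $\Z$ with a variable $U_i$ for each
$O_i\in\Os$. Give $O_i$ the \emph{weight} $U_i$, give each $X$ the weight
$0$, and let $w_G(r)$ be the product of the weights of the markings in $r$.
The complex $C(G)$ is the free $\Lambda$-module on $\Gen$, with
$$\partial\x=\sum_{r\colon\x\to\y}\epsilon(r)\,w_G(r)\,\y .$$

To define the gradings, draw everything in $[0,n)^2$, with the markings at
the centers of their squares. Let $\NE(S,S')$ count the pairs in
$S\times S'$ whose second point is strictly northeast of the first, and put
\begin{equation}\label{eq:Maslov}
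M_S(\x)=\NE(\x,\x)-\NE(\x,S)-\NE(S,\x)+\NE(S,S)+1.
\end{equation}
For a link with $\ell$ components, the Maslov and Alexander gradings are $M$
and $A$, where
\begin{equation}\label{eq:Alexander}
M=M_\Os,\qquad N=M_\Xs,\qquad A=\tfrac12(M-N-n+\ell).
\end{equation}
Bidegrees refer to $(M,A)$ unless we say otherwise. The differential has
bidegree $(-1,0)$. Each $U_i$ has bidegree $(-2,-1)$, and so preserves $N$.

The complex $C(G)$ is $\CFKm$ of the link, and its homology is $\HFKm$.
Setting one variable on each component to zero gives a complex with homology
$\HFKa$. These groups are link invariants, and if $O_i$ and $O_j$ lie on the
same component, then $U_i-U_j$ is null-homotopic over
$\Lambda$~\cite[Sections~2--4]{MOST}.

For a homogeneous chain map $\phi\colon C\to C'$, let $\Cone(\phi)$ be
$C\oplus C'$ with differential $(x,y)\mapsto(-\partial x,\phi x+\partial y)$.
The summand $C'$ keeps its bigrading, and $C$ is shifted so that the
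differential has bidegree $(-1,0)$. If instead $\phi$ anticommutes with the
differentials, we use $(x,y)\mapsto(\partial x,\phi x+\partial y)$.
Multiplying $x$ by $(-1)^M$ identifies this with the cone of the chain map
$\phi\circ(-1)^M$.

Let $\phi\colon C\to C$ be a chain map of bidegree $(-2,-1)$, and put
$B=\Z_{(0,0)}\oplus\Z_{(-1,-1)}$. We use two elementary facts:
\begin{enumerate}
\item[(a)] if $\phi$ is injective, then $\Cone(\phi)$ is quasi-isomorphic to
$C/\phi C$;
\item[(b)] if $\phi$ is null-homotopic, then $\Cone(\phi)\cong C\otimes B$.
\end{enumerate}

\subsection{Commutation}
Fix a vertical circle $\beta$. Call an empty rectangle $r\colon\x\to\y$
\emph{rising} if its left side lies on $\beta$, and \emph{falling} if its
right side does. The names record whether that side runs up or down from the
point of $\x$ to the point of $\y$. All other rectangles are \emph{neutral}.

Suppose that the vertical segments in the two columns adjacent to $\beta$ are
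strictly nested, and that $G'$ is obtained from $G$ by interchanging these
columns. We can also obtain $G'$ by leaving the markings in place and
replacing $\beta$ with a circle $\gamma$ which crosses it twice, away from
the horizontal circles. Sliding $\gamma$ horizontally onto $\beta$ identifies
the generators of the two diagrams. Let $z$ be the crossing point just above
which $\gamma$ lies to the right of $\beta$.

An empty rectangle $r\colon\x\to\y$ with a side on $\beta$ through $z$
determines a \emph{pentagon}: replace that side by the path which follows
$\beta$ from the point of $\x$ to $z$, and then follows $\gamma$ to the point
of $\y$. Let $w_\Psi(r)$ be the product of the weights of the markings in
this pentagon. Summing over such rectangles, define
$$\Psi(\x)=\sum_{\text{falling }r\colon\x\to\y}\epsilon(r)\,w_\Psi(r)\,\y
\;-\sum_{\text{rising }r\colon\x\to\y}\epsilon(r)\,w_\Psi(r)\,\y .$$
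The following is the invariance of the grid complex under commutation. It is
proved in~\cite[Sections~3.1 and~4.2]{MOST}; see in particular
Proposition~4.24 there and its proof. Our $\Psi$ is the associated graded map
of the filtered map considered there.

\begin{theorem}[Manolescu--Ozsv\'ath--Szab\'o--Thurston]\label{thm:Commute}
The $\Lambda$-linear map $\Psi\colon C(G)\to C(G')$ preserves the bigrading
and anticommutes with the differentials, and $\Psi\circ(-1)^M$ is a chain
homotopy equivalence over $\Lambda$.
\end{theorem}

\section{Proof of the skein sequence}\label{sec:Proof}

Fix a skein triple. Put $\kappa=0$ if the two strands at the crossing lie on
one component of $\K_+$, and $\kappa=1$ otherwise. Thus if $\K_\pm$ have
$\ell$ components, then $\K_0$ has $\ell+1-2\kappa$.

\begin{theorem}\label{thm:Strong}
The links $\K_+$, $\K_-$, $\K_0$ have grid diagrams which agree away from the
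crossing, with markings $O_a$ and $O_b$ on its two outgoing edges, whose
complexes $C_+$, $C_-$, $C_0$ have the following property. There is a short
exact sequence of bigraded complexes over $\Lambda$
\begin{equation}\label{eq:SES}
0\longrightarrow C_-\overset{\iota}{\longrightarrow}E
\overset{\pi}{\longrightarrow}C_+\longrightarrow0,
\end{equation}
where $\iota$ has bidegree $(-1,-\kappa)$, $\pi$ has bidegree $(0,\kappa)$,
and $E$ is bigraded homotopy equivalent over $\Lambda$ to the cone of
$U_a-U_b\colon C_0\to C_0$.

Moreover, there is a chain map $f\colon C_+\to C_-$ of bidegree $(0,0)$ and
an isomorphism $\Cone(f)\to E$ of bidegree $(-1,-\kappa)$.
\end{theorem}

This contains the chain-level result~\cite[Theorem~3.1]{Skein}. That result
is phrased with an incoming edge $c$ in place of $a$; the two lie on the same
arc of the resolution, so their variables are homotopic on $C_0$.

\begin{proof}[Proof that Theorem~\ref{thm:Strong} implies
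Theorem~\ref{thm:Skein}]
From~\eqref{eq:SES} we get the exact sequence
$$\to H_m(C_+,s)\to H_m(C_-,s)\to H_{m-1}(E,s-\kappa)\to H_{m-1}(C_+,s)\to$$
If $\kappa=0$, then~(a) identifies $H_*(E)$ with $H_*(C_0/(U_a-U_b))$. If
$\kappa=1$, then $O_a$ and $O_b$ lie on one component of $\K_0$, and~(b)
gives $H_*(E)\cong\HFKm(\K_0)\otimes B$. Since $W$ is $B$ with its Alexander
grading raised by one, both sequences for $\HFKm$ follow.

The module $C_+$ is free, so~\eqref{eq:SES} stays exact when variables are
set to zero. The homotopy equivalence persists as well. Set to zero $U_a$,
and one variable on each component which misses the crossing. Write
$\overline C_0$ for what becomes of $C_0$, and note that $U_b$ acts
injectively on it.

If $\kappa=0$, then $C_\pm$ now compute $\HFKa(\K_\pm)$. By~(a), $E$ has
become quasi-isomorphic to $\overline C_0/U_b$, which computes
$\HFKa(\K_0)$.

If $\kappa=1$, we set $U_b=0$ too, so that $C_\pm$ compute $\HFKa(\K_\pm)$
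and $E$ becomes equivalent to $(\overline C_0/U_b)\otimes B$. In this case
$\overline C_0$ itself computes $\HFKa(\K_0)$, and $U_b$ acts on it
homotopically to $U_a=0$. By~(a) and~(b),
$H_*(\overline C_0/U_b)\cong\HFKa(\K_0)\otimes B$. It remains to note that
$V=W\otimes B$.
\end{proof}

\subsection{Four diagrams on one grid}

\begin{lemma}\label{lem:Diagrams}
There are grid diagrams $G_+$, $G_-$ for $\K_+$, $\K_-$, and $G_0$, $G_0'$
for $\K_0$, which agree outside their last two columns and have the following
markings in those columns:
$$
\overset{\textstyle G_+}{\begin{array}{c|c}
O_b&\\ &O_a\\ X_2&\\ &X_1\end{array}}\qquad\quad
\overset{\textstyle G_-}{\begin{array}{c|c}
&O_b\\ O_a&\\ &X_2\\ X_1&\end{array}}\qquad\quad
\overset{\textstyle G_0}{\begin{array}{c|c}
&O_b\\ O_a&\\ X_2&\\ &X_1\end{array}}\qquad\quad
\overset{\textstyle G_0'}{\begin{array}{c|c}
O_b&\\ &O_a\\ &X_2\\ X_1&\end{array}}
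$$
The four rows shown are the same in each diagram, and need not be adjacent.
\end{lemma}

\begin{proof}
View the projection of $\K_+$ on the sphere, and put the point at infinity in
a region which meets the crossing between an incoming and an outgoing edge.
Of the two such corners, choose the one on the right when both strands point
up. After an isotopy, the crossing lies in the right half-plane and the rest
of the link is a tangle in the left half-plane. From bottom to top, two ends
of this tangle run into the right half-plane and two return from it.

As in the usual construction of a grid diagram, isotope the tangle to consist
of horizontal and vertical segments in general position, with vertical
passing over horizontal and with horizontal ends. Close it up by two vertical
segments on the far right, in each of the four ways shown. In $G_+$ this
creates one crossing, where an upward segment passes over the leftward
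segment leaving $O_a$; it is positive. In $G_-$ it creates one crossing,
where an upward segment passes over the rightward segment entering $X_2$; it
is negative. In $G_0$ it creates none. Finally, $G_0'$ is a commutation of
$G_0$.
\end{proof}

Let $C_+$, $C_-$, $C_0$, $C_0'$ be the four complexes, all formed with the
same $\epsilon$, and let $\beta$ be the circle between the last two columns.
Call $X_1,X_2,O_a,O_b$ the \emph{special} markings, and number their heights
$1,2,3,4$. These heights cut $\beta$ into four arcs. Arc $i$ runs upward from
height $i$ to height $i+1$, with indices taken modulo four. Each generator
has one point on $\beta$, and we say that it \emph{lies on} the arc
containing that point.

A neutral rectangle covers, in each row, both or neither of the squares
adjacent to $\beta$. It therefore has the same weight $w(r)$ in all four
diagrams. For a rising or falling rectangle, let $w(r)$ be the product of the
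weights of its non-special markings. Such a rectangle contains the special
marking at height $i$ exactly when its side on $\beta$ passes that height and
the marking is to the right of $\beta$ (if $r$ is rising) or to the left (if
$r$ is falling). Hence
$$w_G(r)=w(r)\,\lambda_G(r),$$
where $\lambda_G(r)$ is a product of \emph{step weights}, one for each height
passed. A rising step has the weight of the marking if the marking is on the
right, and weight $1$ otherwise; for a falling step, replace right by left.
For neutral $r$ we put $\lambda_G(r)=1$.

Write $p_i$ and $q_i$ for the rising and falling step weights of $G_-$ at
height $i$. They are listed in Table~\ref{tab}. In $G_+$ every special
marking is on the opposite side, so its rising step weights are the $q_i$ and
its falling step weights are the $p_i$.

\begin{table}[ht]
$$\begin{array}{c|cc|cc|c}
i&p_i&q_i&P_i&Q_i&v_i\\ \hline
&&&&&\\[-9pt]
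1&1&0&\mat0001&\mat1000&\col01\\[12pt]
2&0&1&\mat1000&\mat0001&\col11\\[12pt]
3&1&U_a&\mat100{U_a}&\mat{U_a}001&\col1{U_a}\\[12pt]
4&U_b&1&\mat{U_b}0{-t}1&\mat10t{U_b}&\col11
\end{array}$$
\caption{\textbf{Steps along $\beta$.} Here $t=U_a-U_b$. The matrices are
used in Lemma~\ref{lem:Cone} and the vectors in
Lemma~\ref{lem:Exact}.}\label{tab}
\end{table}

\subsection{The short exact sequence}
To pass from $G_0$ to $G_0'$, choose $\gamma$ to run to the left of $X_2$ and
$O_a$, and to the right of $O_b$ and $X_1$. The point $z$ then lies between
heights $3$ and $4$. We place it in the row of $O_b$, just below height $4$.
Let $\Psi\colon C_0\to C_0'$ be the map of Theorem~\ref{thm:Commute}, and set
$$t=U_a-U_b,\qquad E=\Cone(t\Psi).$$
As a module, $E=C_0\oplus C_0'$ is spanned by the elements $\x\otimes u$ with
$\x\in\Gen$ and $u\in\Lambda^2$.

For a rising rectangle $r$, let $T(r)$ be the product of the matrices $P_i$
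in Table~\ref{tab} over the heights which its side passes, applied in the
order in which they are passed. For a falling rectangle use the $Q_i$
instead, and for a neutral one let $T(r)$ be the identity.

\begin{lemma}\label{lem:Cone}
The differential of $E$ is
$$D(\x\otimes u)=\sum_{r\colon\x\to\y}\epsilon(r)\,w(r)\,\y\otimes T(r)u .$$
\end{lemma}

\begin{proof}
The matrices are lower triangular, and their diagonal entries are the step
weights of $G_0$ and $G_0'$. So the diagonal entries of $T(r)$ give the
differentials of $C_0$ and $C_0'$.

The lower left entry of $T(r)$ vanishes unless the side of $r$ passes height
$4$, that is, passes through $z$. It does so at most once. In that case the
entry is $t$ (if $r$ is falling) or $-t$ (if $r$ is rising), times the
$G_0$-weights of the earlier steps, times the $G_0'$-weights of the later
ones. The pentagon of $r$ is bounded by $\beta$ before $z$ and by $\gamma$
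after $z$, so these factors are the weights of the special markings in it at
heights other than $4$. It never contains $O_b$: a falling pentagon passes to
the left of $O_b$ along $\beta$, and a rising one passes to its right along
$\gamma$. Thus the lower left entries give $t\Psi$.
\end{proof}

For a generator $\x$ lying on arc $i$, put $v(\x)=v_i$. Define
$\Lambda$-linear maps $\iota\colon C_-\to E$ and $\pi\colon E\to C_+$ by
$$\iota(\x)=\x\otimes v(\x),\qquad
\pi(\x\otimes u)=\det\big(v(\x),u\big)\,\x .$$

\begin{lemma}\label{lem:Exact}
The maps $\iota$ and $\pi$ are chain maps, and the sequence~\eqref{eq:SES} is
exact.
\end{lemma}

\begin{proof}
Each $v_i$ has an entry equal to $1$, so the sequence is exact, generator by
generator. Next, for all $i$ (with $v_0=v_4$),
\begin{equation}\label{eq:Steps}
P_iv_{i-1}=p_iv_i\qquad\text{and}\qquad Q_iv_i=q_iv_{i-1}.
\end{equation}
For $i=1,2,3$ the matrices are diagonal, and this is read off from
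Table~\ref{tab}. For $i=4$ it says that
$$\col{U_b}{U_a-t}=U_b\col11\qquad\text{and}\qquad\col1{t+U_b}=\col1{U_a}.$$
A rising step at height $i$ leads from arc $i-1$ to arc $i$, and a falling
step leads back. Applying~\eqref{eq:Steps} at each step, we find that
$$T(r)\,v(\x)=\lambda_{G_-}(r)\,v(\y)$$
for every $r\colon\x\to\y$. (If $r$ passes none of the four heights, then
$\x$ and $\y$ lie on the same arc.) By Lemma~\ref{lem:Cone},
$D\iota=\iota\partial$.

The matrices $P_i$ and $Q_i$ are adjugates of one another, so
$\det(u',P_iu)=\det(Q_iu',u)$, and likewise with $P_i$ and $Q_i$ exchanged.
Hence~\eqref{eq:Steps} also gives
$$\det(v_i,P_iu)=q_i\det(v_{i-1},u),\qquad
\det(v_{i-1},Q_iu)=p_i\det(v_i,u).$$
The coefficients here are the step weights of $G_+$. Therefore
$$\det\big(v(\y),T(r)u\big)=\lambda_{G_+}(r)\det\big(v(\x),u\big)$$
for every $r\colon\x\to\y$, and $\pi D=\partial\pi$.
\end{proof}

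\begin{proof}[Proof of Theorem~\ref{thm:Strong}]
Lemma~\ref{lem:Exact} provides the exact sequence. Since $\Psi$ is a bigraded
homotopy equivalence (up to the sign $(-1)^M$), the complex $E=\Cone(t\Psi)$
is bigraded homotopy equivalent to the cone of $t\colon C_0\to C_0$.

We compute the degrees of $\iota$ and $\pi$. Fix a generator $\x$. Let $\xi$
be $1$ if $\x$ lies on arc $1$, and let $\omega$ be $1$ if it lies on arc
$3$; otherwise let them be $0$. Thus $v(\x)=(1-\xi)e_1+U_a^\omega e_2$, where
$e_1,e_2$ is the standard basis of $\Lambda^2$.

Move $O_a$ and $O_b$ from their positions in $G_+$ to their positions in
$G_-$. In Equation~\eqref{eq:Maslov}, the term $\NE(\Os,\Os)$ increases by
one. The only point of $\x$ whose contribution can change is the one on
$\beta$. The number of these two markings lying northeast or southwest of it
changes from $0$ to $2$ if $\omega=1$, and remains $1$ if $\omega=0$. So $M$
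increases by $1-2\omega$. In the same way, moving $X_1$ and $X_2$ increases
$N$ by $1-2\xi$. Now $G_0$ has the $O$'s of $G_-$ and the $X$'s of $G_+$,
while $G_0'$ has the reverse. Also, the summand $C_0$ of $E$ is shifted by
$(-1,-1)$ in $(M,A)$, that is, by $(-1,1)$ in $(M,N)$. Relative to
$\x\in C_+$, the $(M,N)$-gradings are therefore
$$\begin{array}{c|c|c}
\x\in C_-&\x\otimes e_1\in E&\x\otimes e_2\in E\\ \hline
(1-2\omega,\,1-2\xi)&(-2\omega,\,1)&(0,\,1-2\xi).
\end{array}$$
Each nonzero term of $\iota(\x)$ lies in $(-2\omega,1-2\xi)$, so $\iota$ has
$(M,N)$-degree $(-1,0)$. From $\pi(\x\otimes e_1)=-U_a^\omega\x$ and
$\pi(\x\otimes e_2)=(1-\xi)\x$, we see that $\pi$ has $(M,N)$-degree
$(0,-1)$. As $\K_0$ has $1-2\kappa$ more components than $\K_\pm$,
Equation~\eqref{eq:Alexander} converts these into the bidegrees
$(-1,-\kappa)$ and $(0,\kappa)$.

Finally, define a homogeneous $\Lambda$-linear section of $\pi$ by
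$\sigma(\x)=\x\otimes e_2$ if $\xi=0$, and $\sigma(\x)=-\x\otimes e_1$ if
$\xi=1$. The map
$$f'=\iota^{-1}\circ(D\sigma-\sigma\partial)\colon C_+\longrightarrow C_-$$
has bidegree $(0,0)$ and anticommutes with the differentials, and
$(x,y)\mapsto\sigma x+\iota y$ is an isomorphism $\Cone(f')\to E$ of bidegree
$(-1,-\kappa)$. Take $f=f'\circ(-1)^M$.
\end{proof}

\end{document}
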